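\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\Neh}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title{\bf Optimal regularity of mountain pass solutions of elliptic free boundary problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the free boundary of a mountain pass solution of a superlinear two-phase problem is regular in dimensions $N\le 6$, and that in general its singular set has dimension at most $N-7$. The previous bound, $N-3$, had been conjectured to be optimal. For every $N\ge7$ we construct an example attaining the new bound. For the model problem with critical growth we characterize the parameters for which there is a solution at the mountain pass level.
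\end{abstract}

\section{Introduction}

Minimizers of Bernoulli type functionals have a well developed regularity theory (see, e.g., \cite{AC,ACF,CS,We}). In particular, their free boundaries are regular outside a set of codimension $k^\ast$, the first dimension that admits a singular minimizing cone. It was known from \cite{CJK2,JS,DJ} that $5\le k^\ast\le 7$, and the recent preprint \cite{OA} proves that $k^\ast=7$ (see also the survey \cite{FR}). Here we show that the same bound holds, and is sharp, for mountain pass solutions of superlinear problems.

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain of class $C^{2,\alpha}$. The problem is
\begin{equation}\label{P}
\left\{\begin{aligned}
-\Delta u&=g(x,(u-1)_+)&&\text{in }\Omega\setminus F(u)\\
|\nabla u^+|^2-|\nabla u^-|^2&=2&&\text{on }F(u)\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where $F(u)=\partial\set{u>1}$, $u^+=(u-1)_+$, and $u^-=u-u^+$. With $G(x,s)=\int_0^sg(x,t)\,dt$, its energy and mountain pass level are
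\[
J(u)=\int_\Omega\Big[\half|\nabla u|^2+\chi_{\set{u>1}}-G(x,u^+)\Big]dx,\qquad
c=\inf_{\gamma\in\Gamma}\,\sup_{t\in[0,1]}J(\gamma(t)),
\]
where $\Gamma$ consists of the continuous paths in $H^1_0(\Omega)$ from $0$ to $\set{J<0}$.

Jerison and Perera \cite{JP} obtained a solution at the level $c$ when $g$ is a subcritical power, and showed that its singular set has dimension at most $N-3$. They conjectured that this is best possible, and that a singular point resembling the cone of Alt and Caffarelli \cite{AC} occurs in dimension $3$. Perera \cite{Pe} proved the same bound for positive $g$ such that $g(x,s)/s^{\mu-1}$ is nondecreasing for some $\mu>2$. He also treated $g=\kappa s^{2^\ast-1}+\lambda s^{\mu-1}$, $2^\ast=2N/(N-2)$, for small $\kappa$; the case $\mu=2$ had been studied by Yang and Perera \cite{YP}. Other work on nonminimizing solutions concerns the one-phase problem, and includes the rectifiability theorem of Kriventsov and Weiss \cite{KW} and the classification of entire stable classical solutions in low dimensions \cite{FS,LZ}.

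We replace $N-3$ by $N-7$, for every solution at the level $c$ and under weaker assumptions on $g$ (Theorem \ref{T1}). So the singularity conjectured in \cite{JP} does not occur at this level. The proofs in \cite{JP,Pe} use that blow-ups are critical points, whereas we show that they are minimizers. The reason is that the only unstable direction is the rescaling of $u^+$, and after a perturbation in a small ball the rescaling that restores the Nehari constraint is close to the identity. Thus the solution behaves like an almost minimizer in the sense of David and Toro \cite{DT}, although with no rate. The idea of removing a constraint at small scales is familiar from volume constrained problems \cite{AAC}.

We then construct, for each $N\ge7$, a problem whose mountain pass solutions are singular exactly along a sphere of dimension $N-7$ (Theorem \ref{T4}). The starting point is the cone of De Silva and Jerison \cite{DJ}, with the foliation of De Silva, Jerison, and Shahgholian \cite{DJS}. Bending the singular set of the cylinder over this cone into a sphere produces errors of first order. We cancel them with a M\"obius transformation and absorb the remaining errors in a calibration.

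In the critical case we remove the smallness of $\kappa$ and find a threshold at $\mu=2^\ast-1$ (Theorem \ref{T3}). Above it there is a solution at the level $c$ for all $\kappa,\lambda>0$. At or below it there is one only when $\lambda$ is large enough.

Two questions are left open. Our example has a sign-changing $g$, and we do not know whether singular points occur for positive $g$. Also, we do not treat nonlinearities for which $g(x,s)/s$ fails to be monotone.

\section{Statement of results}

Let $g$ be locally H\"older continuous on $\Omega\times[0,\infty)$ and satisfy
\begin{enumerate}
\item[$(g_1)$] $g(x,0)=0$, and $g(x,s)_+/s\to0$ as $s\searrow0$, uniformly in $x$;
\item[$(g_2)$] $|g(x,s)|\le C(1+s^{p-1})$ for some $2<p<\infty$, with $p\le2^\ast$ if $N\ge3$;
\item[$(g_3)$] for each $x$ the function $s\mapsto g(x,s)/s$ is nondecreasing on $(0,\infty)$; on the interval where it is positive, if nonempty, it is strictly increasing and unbounded; and this interval is nonempty for some $x$.
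\end{enumerate}
These conditions hold under the hypotheses of the existence theorems in \cite{JP,Pe}. They allow $g$ to change sign and do not imply the Ambrosetti--Rabinowitz condition; for instance, $g=s\log(1+s)$ is admissible. Monotonicity conditions of this kind are standard for smooth functionals (see Szulkin and Weth \cite{SW}).

The two-plane solutions are the functions
\[
P(x)=\alpha\,(x\cdot\nu)_+-\beta\,(x\cdot\nu)_-,\qquad|\nu|=1,\quad\alpha>0,\quad\beta\ge0,\quad\alpha^2-\beta^2=2.
\]

\begin{definition}
A solution of \eqref{P} is a Lipschitz function $u\in H^1_0(\Omega)\cap C^2(\overline\Omega\setminus F(u))$ that satisfies the equation in $\Omega\setminus F(u)$ and the free boundary condition in the viscosity sense: if a ball contained in $\set{u>1}$ or in $\set{u\le1}$ is tangent to $F(u)$ at $x_0$, then $u(x)=1+P(x-x_0)+o(|x-x_0|)$ for a two-plane solution $P$. It is a variational solution if, for all $\Phi\in C^1_c(\Omega,\R^N)$,
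\begin{equation}\label{var}
\int_\Omega\Big[\big(\half|\nabla u|^2+\chi_{\set{u>1}}\big)\divg\Phi-\nabla u\cdot D\Phi\,\nabla u+g(x,u^+)\,\nabla u\cdot\Phi\Big]dx=0.
\end{equation}
A point of $F(u)$ is regular if near it $\set{u>1}$ is the region on one side of a $C^1$-hypersurface. The other points of $F(u)$ form the singular set $\Sigma(u)$.
\end{definition}

Put $\W=\set{u\in H^1_0(\Omega):u^+\ne0}$. Testing the equation with $(u-1-\eps)_+$ and letting $\eps\searrow0$ shows that each nontrivial solution belongs to the Nehari manifold
\[
\M=\set{u\in\W:\int_\Omega|\nabla u^+|^2\,dx=\int_\Omega u^+g(x,u^+)\,dx}.
\]
Following Hofer \cite{Ho}, $u$ is a mountain pass point if $\set{J<J(u)}$ meets every neighborhood of $u$ in a nonempty set that is not path connected.

\begin{proposition}\label{P1}
Assume $(g_1)$--$(g_3)$. Then $c=\inf_\M J>0$, and each $u\in\M$ with $J(u)=c$ is a mountain pass point of $J$.
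\end{proposition}

We call a minimizer of $J$ on $\M$ a ground state. In particular, every solution at the level $c$ is a ground state. Our main result contains the converse.

\begin{theorem}\label{T1}
Assume $(g_1)$--$(g_3)$ and let $u$ be a ground state. Then $u$ is a variational solution of \eqref{P}, and $F(u)$ is a compact subset of $\Omega$ with finite $(N-1)$-dimensional Hausdorff measure. The set $F(u)\setminus\Sigma(u)$ is a $C^{2,\gamma}$-hypersurface for some $\gamma>0$, and the free boundary condition holds classically on it. Moreover, $\Sigma(u)$
\begin{enumerate}
\item[$(i)$] is empty if $N\le6$,
\item[$(ii)$] is finite if $N=7$,
\item[$(iii)$] has Hausdorff dimension at most $N-7$ if $N\ge8$.
\end{enumerate}
\end{theorem}

The preprint \cite{OA} is used only for the value of $k^\ast$; without it the proof gives the same statement with $k^\ast\ge5$ in place of $7$. Further smoothness of the regular part is a local matter that depends on the smoothness of $g$, and we have nothing to add to \cite{KNS,DFS2,JP} on this point.

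The next two theorems provide ground states, to which Theorem \ref{T1} then applies.

\begin{theorem}\label{T2}
Assume $(g_1)$--$(g_3)$, with $p<2^\ast$ if $N\ge3$. Then \eqref{P} has a solution at the level $c$.
\end{theorem}

\begin{theorem}\label{T3}
Let $N\ge3$ and $g(x,s)=\kappa s^{2^\ast-1}+\lambda s^{\mu-1}$, where $\kappa,\lambda>0$ and $2<\mu<2^\ast$.
\begin{enumerate}
\item[$(i)$] If $\mu>2^\ast-1$, which is always the case for $N\ge6$, then \eqref{P} has a solution at the level $c$ for all $\kappa$ and $\lambda$.
\item[$(ii)$] If $\mu=2^\ast-1$, there is such a solution if and only if $\lambda>\mu\kappa$.
\item[$(iii)$] If $\mu<2^\ast-1$, there is $\lambda_\ast=\lambda_\ast(\kappa,\mu,\Omega)\in(0,\infty)$ such that there is such a solution if and only if $\lambda\ge\lambda_\ast$.
\end{enumerate}
\end{theorem}

Parts $(ii)$ and $(iii)$ show that when $\mu\le2^\ast-1$ the bound on $\kappa$ in \cite[Theorem 2.12]{Pe} has to depend on $\lambda$, as it does in the proof given there. Finally, Theorem \ref{T1} cannot be improved in any dimension.

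\begin{theorem}\label{T4}
For every $N\ge7$ there are a smooth bounded domain $\Omega\subset\R^N$ and a locally Lipschitz $g$ satisfying $(g_1)$--$(g_3)$ with $p<2^\ast$ such that the singular set of every ground state is a round sphere of dimension $N-7$ (a point if $N=7$).
\end{theorem}

\begin{notation}
We write $s_\pm=\max(\pm s,0)$, $\norm u^2=\int_\Omega|\nabla u|^2dx$, $|u|_q$ for the $L^q$-norm, and $|A|$ for the measure of a set $A$.
\end{notation}

\section{Comparison}

This section contains the proof of Proposition \ref{P1} and the comparison lemma on which the regularity theory rests. For nonnegative $v\in H^1_0(\Omega)$ let
\[
\psi(v)=\half\norm v^2-\int_\Omega G(x,v)\,dx,\qquad\Neh(v)=\norm v^2-\int_\Omega v\,g(x,v)\,dx.
\]
By $(g_1)$, $(g_2)$, and the Sobolev inequality, there is $\rho>0$ such that
\begin{equation}\label{rho}
\Neh(v)\ge\half\norm v^2,\qquad\psi(v)\ge\tfrac14\norm v^2\qquad\text{if }\norm v\le\rho.
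\end{equation}
As in \cite{JP,Pe}, put $\zeta_u(t)=u^-+tu^+$. For $u\in\W$ and $t>0$,
\[
J(\zeta_u(t))=\half\norm{u^-}^2+|\set{u>1}|+\psi(tu^+),\qquad\frac d{dt}J(\zeta_u(t))=\frac{\Neh(tu^+)}t.
\]
The quotient $\Neh(tu^+)/t^2$ is positive for small $t$, and nonincreasing by $(g_3)$. If $g(x,tu^+)\le0$ a.e.\ for all $t$, then $J(\zeta_u(t))\to+\infty$. Otherwise, and this does occur for some $u$, the quotient tends to $-\infty$ by monotone convergence, so it has a zero $t_u$. The zero is unique, because $g(x,t_uu^+)>0$ on a set of positive measure, where the monotonicity in $(g_3)$ is strict. Then $\zeta_u(t_u)\in\M$, and $J(\zeta_u(t))$ increases strictly up to $t_u$ and then decreases strictly to $-\infty$. Hence
\begin{equation}\label{I}
\inf_\M J=\inf_\W I,\qquad I(u):=\sup_{t>0}J(\zeta_u(t)).
\end{equation}
Let $\gamma_u$ be the path formed by the segment from $0$ to $u^-$ followed by $\zeta_u$. If $u\in\M$, then $J$ has a strict maximum along $\gamma_u$ at $u$.

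\begin{proof}[Proof of Proposition \ref{P1}]
The paths $\gamma_u$ show that $c\le\inf_\M J$, and $\inf_\M J\ge\rho^2/4$ by \eqref{rho}. Let $\gamma\in\Gamma$. Since $2G\le sg$ by $(g_3)$, we have $\Neh(\gamma(1)^+)\le2\psi(\gamma(1)^+)<0$. At $t_0=\inf\set{t:\Neh(\gamma(t)^+)<0}$ we have $\Neh(\gamma(t_0)^+)=0$, and $\norm{\gamma(t_0)^+}\ge\rho$ by \eqref{rho}. So every path in $\Gamma$ meets $\M$, and $c=\inf_\M J$. If $u$ is a ground state, the points $\zeta_u(1\pm\eps)$ lie in $\set{J<c}$. A path joining them in this set, combined with $\gamma_u$, would give a path in $\Gamma$ that misses $\M$.
\end{proof}

\begin{lemma}\label{comp}
Let $u$ be a ground state. For each $\eps\in(0,1)$ there is $\delta>0$ with the following property: if $\norm{w-u}<\delta$, then
\begin{equation}\label{key}
J(\zeta_u(t))\le J(\zeta_w(t))\quad\text{for some }t\in(1-\eps,1+\eps).
\end{equation}
\end{lemma}

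\begin{proof}
We have $\Neh((1-\eps)u^+)>0>\Neh((1+\eps)u^+)$. These inequalities persist for $w$ near $u$, so $|t_w-1|<\eps$. Now $J(\zeta_u(t_w))\le J(u)=c\le J(\zeta_w(t_w))$.
\end{proof}

The same $t$ appears on both sides of \eqref{key}, so the contributions of any open set where $w=u$ cancel.

\section{Regularity}

We turn to Theorem \ref{T1}. Throughout this section $u$ is a ground state.

\begin{lemma}\label{holder}
The function $u$ is nonnegative, belongs to $C^{0,1/2}(\overline\Omega)\cap C^2(\overline\Omega\setminus F(u))$, and satisfies the equation in $\Omega\setminus F(u)$. In $\Omega$ we have $-\Delta u^+\le g(x,u^+)$ and $\Delta u^-\le0$ in the sense of distributions.
\end{lemma}

\begin{proof}
Changing $u^-$ while keeping $u^+$ fixed does not leave $\M$. Comparing $u^-$ with $(u^-)_+$ gives $u\ge0$. Comparing it with $\min(u^-+\tau\varphi,1)$, where $0\le\varphi\in C_c^\infty(\Omega)$ and $\tau\searrow0$, gives $\Delta u^-\le0$. Next apply Lemma \ref{comp} to $w=u^-+(u^+-\tau\varphi)_+$. Since $\set{w>1}\subset\set{u>1}$ and $\norm{w^+}\le\norm{u^+-\tau\varphi}$, we get
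\[
t^2\Big(\tau\int_\Omega\nabla u^+\cdot\nabla\varphi\,dx-\frac{\tau^2}2\norm\varphi^2\Big)\le\int_\Omega\big[G(x,tu^+)-G(x,tw^+)\big]dx,
\]
where $t\to1$ as $\tau\searrow0$. Dividing by $\tau$ gives $-\Delta u^+\le g(x,u^+)$ by dominated convergence. Hence $u$ is bounded, by $(g_2)$ and the iteration of Brezis and Kato \cite{BK}.

Let $x_0\in\overline\Omega$, $D_r=\Omega\cap B_r(x_0)$, and let $w$ be the harmonic replacement of $u$ in $D_r$. Then $0\le w\le\sup u$, and $\norm{w-u}\to0$ as $r\to0$, uniformly in $x_0$. By \eqref{key},
\[
\min(t^2,1)\int_{D_r}|\nabla u|^2dx\le\max(t^2,1)\int_{D_r}|\nabla w|^2dx+Cr^N,
\]
and therefore
\begin{equation}\label{harm}
\int_{D_r}|\nabla(u-w)|^2dx\le\omega(r)\int_{D_r}|\nabla u|^2dx+Cr^N,
\end{equation}
where $\omega(r)\to0$ as $r\to0$. The decay estimate for harmonic functions vanishing on $\partial\Omega$ and the usual iteration \cite[Chapter III, Lemma 2.1]{Gi} give, for $r'\le r\le r_0$,
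\begin{equation}\label{morrey}
\int_{D_{r'}}|\nabla u|^2dx\le C\Big(\frac{r'}r\Big)^{N-1}\Big(\int_{D_r}|\nabla u|^2dx+r^N\Big).
\end{equation}
So $u\in C^{0,1/2}(\overline\Omega)$ by Morrey's theorem, and $\set{u\ge1}$ is a compact subset of $\Omega$.

If $\varphi$ is supported in the open set $\set{u>1}$, the computation above works for both signs of $\varphi$ and gives the equation there. In a ball contained in $\set{u\le1}$, harmonic replacement does not change $u^+$, so $u$ is harmonic. Schauder estimates complete the proof.
\end{proof}

The next proof is a dichotomy argument of the type used in \cite{DK}. It relies on the almost monotonicity theorem of Caffarelli, Jerison, and Kenig \cite[Theorem 1.3]{CJK1}: if $v_1,v_2\ge0$ are continuous in $B_1$, $v_1v_2=0$, $v_i\le C_0$, and $\Delta v_i\ge-C_0$, then
\[
r^{-4}\int_{B_r}\frac{|\nabla v_1|^2}{|x|^{N-2}}\,dx\int_{B_r}\frac{|\nabla v_2|^2}{|x|^{N-2}}\,dx\le C(N,C_0),\qquad0<r\le\half.
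\]

\begin{lemma}\label{lip}
The function $u$ is Lipschitz continuous on $\overline\Omega$.
\end{lemma}

\begin{proof}
For $x_0\in\set{u=1}$ let $a(r)^2$ be the mean of $|\nabla u|^2$ over $B_r(x_0)$. We claim that there are $L,r_1>0$, independent of $x_0$, such that
\begin{equation}\label{dich}
a(r/2)\le\max\big(L,a(r)/2\big),\qquad r\le r_1.
\end{equation}
If not, there are $x_j\in\set{u=1}$ and $r_j\to0$ with $a_j:=a(r_j)\to\infty$ and $a(r_j/2)>a_j/2$. Put $v_j(y)=(u(x_j+r_jy)-1)/(r_ja_j)$. Then $v_j(0)=0$, and by \eqref{morrey} the $v_j$ are bounded in $C^{0,1/2}(B_{3/4})$. By \eqref{harm}, a subsequence converges uniformly and in $H^1(B_{1/2})$ to a harmonic function $h$. We have $h(0)=0$, and the mean of $|\nabla h|^2$ over $B_{1/2}$ is at least $1/4$, so $h$ changes sign in $B_{1/2}$. But the almost monotonicity theorem, applied to $u^+$ and $1-u^-$, gives
\[
\int_{B_1}|\nabla(v_j)_+|^2dy\int_{B_1}|\nabla(v_j)_-|^2dy\le Ca_j^{-4}\to0,
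\]
a contradiction.

Iterating \eqref{dich} shows that $a(r)\le C$, so $|u-1|\le C\dist(\cdot,\set{u=1})$ by \eqref{morrey}. Elliptic estimates in $\set{u\ne1}$ now bound $|\nabla u|$.
\end{proof}

Let $E(v;B)=\int_B[\half|\nabla v|^2+\chi_{\set{v>0}}]\,dx$. A global minimizer is a function on $\R^N$ that minimizes $E$ in every ball for its own boundary values. We use the terms regular and singular for points of $\partial\set{v>0}$ as before. The following facts are known.

\begin{proposition}\label{known}
Let $v$ be a global minimizer. Then $v$ is continuous, and harmonic in $\set{v\ne0}$. Moreover:
\begin{enumerate}
\item[$(i)$] {\rm\cite{ACF}} There is $c_0=c_0(N)>0$ such that $v\le c_0$ in $B_1$ implies $v\le0$ in $B_{1/2}$.
\item[$(ii)$] {\rm\cite{ACF,CS}} If $v$ is $1$-homogeneous and changes sign, it is a two-plane solution.
\item[$(iii)$] {\rm\cite{We,OA}} If $v\ge0$, the singular set of $\partial\set{v>0}$ is empty for $N\le6$, discrete for $N=7$, and of dimension at most $N-7$ for $N\ge8$.
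\end{enumerate}
\end{proposition}

\begin{proposition}[De Silva, Ferrari, and Salsa \cite{DFS1,DFS2}]\label{flat}
Let $v$ be Lipschitz in $B_1$ and satisfy $\Delta v=f$ in $\set{v>0}\cup\set{v\le0}^\circ$, where $f$ is H\"older continuous. Assume that $(v_+)_\nu^2-(v_-)_\nu^2=2$ on $\partial\set{v>0}$, in the sense that no strict piecewise $C^2$ subsolution (supersolution) with a $C^2$ free boundary touches $v$ from below (above) at a free boundary point. There is $\delta>0$, depending only on $N$ and on bounds for $f$ and $\nabla v$, such that if
\[
B_1\cap\set{x_N\le-\delta}\subset B_1\cap\set{v\le0}\subset\set{x_N\le\delta},
\]
then $\partial\set{v>0}$ is a $C^{1,\gamma}$ graph in $B_{1/2}$. This graph is locally of class $C^{2,\gamma}$, for a possibly smaller $\gamma>0$.
\end{proposition}

\begin{lemma}\label{blow}
Let $r_j\to0$ and $u(x_j)=1+O(r_j)$. Then a subsequence of
\[
v_j(y)=\frac{u(x_j+r_jy)-1}{r_j}
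\]
converges locally uniformly to a global minimizer. Moreover, there is $r_0>0$ such that
\begin{equation}\label{nondeg}
\sup_{B_r(x)}u^+\ge c_0r\qquad\text{for }x\in\overline{\set{u>1}},\ 0<r\le r_0.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lip}, a subsequence converges to some $v$, locally uniformly and weakly in $H^1_{\rm loc}$. Let $w=v$ outside a compact subset of $B_R$. By truncation we may assume that $w$ is bounded in $B_R$. Take $R'<R$ so close to $R$ that $w=v$ outside $B_{R'}$, and a cutoff $\eta\in C_c^\infty(B_R)$ equal to $1$ on $B_{R'}$. Put $w_j=w+(1-\eta)(v_j-v)$.

Scaling $w_j$ back gives a function that equals $u$ outside $B_{Rr_j}(x_j)$ and lies within $O(r_j^{N/2})$ of $u$ in $H^1_0(\Omega)$. Apply \eqref{key} to it and divide by $r_j^N$. The terms containing $G$ are $O(r_j)$, the Dirichlet integrals are bounded, and $t\to1$. Hence
\[
E(v_j;B_R)\le E(w_j;B_R)+o(1)\le E(w;B_R)+C|B_R\setminus B_{R'}|+o(1),
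\]
where $C$ depends only on the Lipschitz constant of $u$. Letting $j\to\infty$ and then $R'\to R$ gives $E(v;B_R)\le E(w;B_R)$.

There is $r_0>0$ such that, for $r\le r_0$, $\sup_{B_r(x)}u^+\le c_0r$ implies $\sup_{B_{r/2}(x)}u^+\le c_0r/2$. Otherwise the first part would produce a global minimizer contradicting Proposition \ref{known}\,$(i)$. By iteration, $\sup_{B_r(x)}u^+\le c_0r$ implies $u^+(x)=0$. This gives \eqref{nondeg}.
\end{proof}

A blow-up at $x_0\in F(u)$ is a limit $v$ as in Lemma \ref{blow} with $x_j=x_0$. By \eqref{nondeg}, $0\in\partial\set{v>0}$.

\begin{lemma}\label{homog}
The identity \eqref{var} holds, and all blow-ups are $1$-homogeneous.
\end{lemma}

\begin{proof}
Apply \eqref{key} to $w=u\circ(\mathrm{id}+\tau\Phi)^{-1}$. Since $u$ is Lipschitz and $t\to1$ as $\tau\to0$, the difference $J(\zeta_w(t))-J(\zeta_u(t))$ equals $\tau$ times the left side of \eqref{var}, plus $o(\tau)$. It is nonnegative for both signs of $\tau$, so \eqref{var} follows.

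Let $x_0=0\in F(u)$, $v=u-1$, $g=g(x,u^+)$, and consider the functional of Weiss \cite{We},
\[
\mathcal E(r)=r^{-N}E(v;B_r)-\half r^{-N-1}\int_{\partial B_r}v^2.
\]
The equation in $\set{v\ne0}$ gives $\int_{B_r}|\nabla v|^2=\int_{\partial B_r}v\,\partial_rv+\int_{B_r}gv$ for a.e.\ $r$. Combining this with \eqref{var}, for fields $\Phi$ approximating $x\chi_{B_r}$, yields
\[
\mathcal E'(r)=r^{-N}\int_{\partial B_r}\Big(\partial_rv-\frac vr\Big)^2+r^{-N-1}\int_{B_r}g\,(x\cdot\nabla v-v).
\]
Both $\mathcal E$ and the last term are bounded. So $|x|^{-N}(\partial_rv-v/|x|)^2$ is integrable near $0$. By scaling and lower semicontinuity, the same expression vanishes for every blow-up.
\end{proof}

\begin{lemma}\label{ball}
If a ball contained in $\set{u>1}$ or in $\set{u\le1}$ is tangent to $F(u)$ at $x_0$, then every blow-up $v$ at $x_0$ is a two-plane solution.
\end{lemma}

\begin{proof}
By Proposition \ref{known}\,$(ii)$ we may assume that $v\ge0$. In the second case $\set{v>0}$ lies in a half-space. In the first case $v$ is harmonic in a half-space, and positive there by \eqref{nondeg}. Each component of $\set{v>0}\cap S^{N-1}$ has first Dirichlet eigenvalue $N-1$, as does a hemisphere. By strict domain monotonicity, $v=\alpha(x\cdot\nu)_++\alpha'(x\cdot\nu)_-$ with $\alpha>0$ and $\alpha'\ge0$. If $\alpha'>0$, then $v>0$ a.e.\ and harmonic replacement in $B_1$ lowers $E$. So $\alpha'=0$, and domain variations give $\alpha^2=2$.
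\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that a piecewise $C^2$ function with a $C^2$ free boundary and slopes $\alpha>0$, $\beta\ge0$ touches $u-1$ from below at $x_0\in F(u)$. By Lemma \ref{ball}, a blow-up at $x_0$ is a two-plane solution, and its slopes satisfy $\alpha'\ge\alpha$ and $\beta'\le\beta$. Hence $\alpha^2-\beta^2\le2$. Touching from above gives the reverse inequality in the same way. So Proposition \ref{flat} applies to the rescalings of $u-1$, with a uniform $\delta$. In particular, the regular part of $F(u)$ is of class $C^{2,\gamma}$.

Let $v_j\to v$ be a blow-up sequence at $x_0$, and let $\Sigma_j=(\Sigma(u)-x_0)/r_j$. We claim that
\begin{equation}\label{usc}
\text{if $y_j\in\Sigma_j$ and $y_j\to y$, then $y$ is a singular point of $\partial\set{v>0}$.}
\end{equation}
Indeed, $y\in\partial\set{v>0}$ by \eqref{nondeg}. If $y$ were regular, $\partial\set{v>0}$ would be as flat as we please in a small ball around $y$. By uniform convergence and \eqref{nondeg}, $v_j$ would then satisfy the flatness hypothesis of Proposition \ref{flat} in that ball for large $j$, and $y_j$ would be regular.

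Taking $y_j=0$, we see that a point with a two-plane blow-up is regular. By Lemma \ref{ball} this includes all points with a tangent ball. At a regular point $u$ is $C^1$ up to $F(u)$ from each side, and its blow-up is a two-plane solution. Thus the free boundary condition holds classically on the regular part, and $u$ is a solution.

Now let $x_0\in\Sigma(u)$. By \eqref{usc} and Proposition \ref{known}\,$(ii)$, every blow-up $v$ at $x_0$ is a nonnegative homogeneous global minimizer that is singular at $0$. This is impossible for $N\le6$. If $N=7$ and $x_0$ is the limit of other points $x_j\in\Sigma(u)$, then with $r_j=|x_j-x_0|$ we obtain from \eqref{usc} a singular ray of $v$, which is again impossible. So the compact set $\Sigma(u)$ is finite.

For $N\ge8$ we use Federer's argument. Suppose that $\mathcal H^s(\Sigma(u))>0$ for some $s>N-7$. By the density theorem for $\mathcal H^s_\infty$, there are $x_0\in\Sigma(u)$ and $r_j\to0$ with $\inf_j\mathcal H^s_\infty(\Sigma_j\cap\overline B_1)>0$. By \eqref{usc}, any open cover of the singular set of $v$ in $\overline B_1$ covers $\Sigma_j\cap\overline B_1$ for large $j$. So that set has positive $\mathcal H^s$-measure, contrary to Proposition \ref{known}\,$(iii)$.

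Finally, $\Delta u^++g(x,u^+)$ is a nonnegative measure supported in the compact set $F(u)$, hence finite. On the regular part it equals $|\nabla u^+|\,\mathcal H^{N-1}\ge\sqrt2\,\mathcal H^{N-1}$. Since $\mathcal H^{N-1}(\Sigma(u))=0$, we get $\mathcal H^{N-1}(F(u))<\infty$.
\end{proof}

\section{Subcritical case}

Since Theorem \ref{T1} applies to any minimizer of $J$ on $\M$, no regularization of $J$ is needed.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $u_n\in\M$ with $J(u_n)\to c$, and put $v_n=u_n^+$. Then $\norm{u_n^-}$ is bounded, and $0<\psi(v_n)=\max_{t>0}\psi(tv_n)\le c+1$ for large $n$.

Suppose that $\norm{v_n}\to\infty$. Along a subsequence, $z_n=v_n/\norm{v_n}$ converges to some $z$ in $L^p(\Omega)$ and a.e. Fix $T$ with $T^2/2>c+1$. From $\psi(Tz_n)\le c+1$ we get $\int_\Omega G(x,Tz)\,dx>0$. So by $(g_3)$ there is a set of positive measure on which $z>0$ and $G(x,s)/s^2\to\infty$ as $s\to\infty$. Also $G(x,s)\ge-C(1+s^2)$ by $(g_2)$ and $(g_3)$. Fatou's lemma gives $\norm{v_n}^{-2}\int_\Omega G(x,v_n)\,dx\to\infty$, which contradicts $\psi(v_n)>0$.

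Thus a subsequence of $(u_n)$ converges to some $u$ weakly, in $L^p(\Omega)$, and a.e. We have $u\in\W$, because
\[
\rho^2\le\norm{v_n}^2=\int_\Omega v_n\,g(x,v_n)\,dx\to\int_\Omega u^+g(x,u^+)\,dx.
\]
For each $t>0$, lower semicontinuity gives $J(\zeta_u(t))\le\liminf J(\zeta_{u_n}(t))\le c$. So $I(u)\le c$, and $\zeta_u(t_u)$ is a ground state.
\end{proof}

\section{Critical case}

We now take $g$ as in Theorem \ref{T3}. Fix $\kappa$ and $\mu$, and write $c(\lambda)$, $J_\lambda$, $I_\lambda$, $\M_\lambda$ when the dependence on $\lambda$ matters. Let $S$ be the best Sobolev constant, and put
\[
J_\infty(u)=\half\norm u^2-\frac\kappa{2^\ast}\,|u|_{2^\ast}^{2^\ast},\qquad c_\infty=\frac{S^{N/2}}{N\kappa^{N/2-1}}.
\]
By the Sobolev inequality,
\begin{equation}\label{sphere}
J_\infty(u)\ge c_\infty\quad\text{if }\norm u^2=Nc_\infty.
\end{equation}
We have $J(u)=J_\infty(u)+\int_\Omega K(u)\,dx$, where
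\[
K(s)=\chi_{\set{s>1}}+\frac\kappa{2^\ast}\big(|s|^{2^\ast}-(s-1)_+^{2^\ast}\big)-\frac\lambda\mu\,(s-1)_+^\mu.
\]
For large $s$ the second term behaves like $\kappa s^{2^\ast-1}$, which explains the threshold.

\begin{lemma}\label{level}
We always have $c\le c_\infty$. The inequality is strict if $\mu>2^\ast-1$, or if $\mu=2^\ast-1$ and $\lambda>\mu\kappa$. On the other hand, if
\begin{equation}\label{small}
\frac\lambda\mu\,s^\mu\le1+\kappa s^{2^\ast-1}\quad\text{for all }s>0,
\end{equation}
then $c=c_\infty$ and there is no ground state.
\end{lemma}

\begin{proof}
Assume that $0\in\Omega$, and let $u_\eps=\eta\,\eps^{(N-2)/2}(\eps^2+|x|^2)^{-(N-2)/2}$, where $\eta$ is a cutoff equal to $1$ near $0$. By the estimates of Brezis and Nirenberg \cite{BN}, $\max_{t>0}J_\infty(tu_\eps)\le c_\infty+O(\eps^{N-2})$. Moreover, there are $0<t_0<T$ such that, for small $\eps$, $J_\infty(tu_\eps)\le c_\infty/2$ for $t\le t_0$ and $J_\infty(Tu_\eps)\le-1$. By scaling and dominated convergence,
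\[
\int_\Omega u_\eps^{2^\ast-1}dx=(C_N+o(1))\,\eps^{(N-2)/2},\qquad\int_{\set{u_\eps\le s_0}}u_\eps^{2^\ast-1}dx=o(\eps^{(N-2)/2})
\]
for every fixed $s_0$, where $C_N>0$. Since $K(s)\le Cs^{2^\ast-1}$ for $s\ge0$, the paths $tu_\eps$, $0\le t\le T$, show that $c\le c_\infty$. In the two cases listed, $K(s)\le-\delta s^{2^\ast-1}$ for large $s$ and some $\delta>0$. Then for $t_0\le t\le T$ and small $\eps$,
\[
J(tu_\eps)\le c_\infty+O(\eps^{N-2})-\delta'\eps^{(N-2)/2}
\]
with $\delta'>0$, so $c<c_\infty$.

If \eqref{small} holds, then $K(s)>0$ for $s\ne0$, by the strict convexity of $s^{2^\ast}$. For $u\in\M$ the path $\gamma_u$ meets the sphere in \eqref{sphere}, so $J(u)>c_\infty$.
\end{proof}

\begin{lemma}\label{compact}
Let $\lambda_n\to\lambda>0$ and $u_n\in\M_{\lambda_n}$, with $J_{\lambda_n}(u_n)\to l\le c(\lambda)$. Then a subsequence converges weakly to some $u$. If $u^+=0$, then $l\ge c_\infty$. If $u^+\ne0$, then $J_\lambda$ has a ground state.
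\end{lemma}

\begin{proof}
The sequence is bounded because $J_{\lambda_n}(u_n)\ge\half\norm{u_n^-}^2+(\half-\frac1\mu)\norm{u_n^+}^2$. Pass to a subsequence with $u_n\to u$ weakly and a.e., $\norm{u_n^+-u^+}^2\to\alpha$, and $|u_n^+-u^+|_{2^\ast}^{2^\ast}\to\beta$. Then $\alpha\ge S\beta^{2/2^\ast}$. By the Brezis--Lieb lemma \cite{BL}, for all $t>0$,
\[
l\ge J_\lambda(\zeta_u(t))+e(t),\qquad e(t)=\frac\alpha2\,t^2-\frac{\kappa\beta}{2^\ast}\,t^{2^\ast}.
\]
If $\beta>0$, then $e$ increases up to a point $t_\ast$ where $e(t_\ast)\ge c_\infty$.

If $u^+=0$, the Nehari constraint and \eqref{rho} give $\alpha=\kappa\beta>0$, so $l\ge c_\infty$. Suppose that $u^+\ne0$. If $e(t_u)<0$, then $\beta>0$ and $t_\ast<t_u$, so $J_\lambda(\zeta_u(t_\ast))>0$ and $l>c_\infty$, contrary to Lemma \ref{level}. Hence $J_\lambda(\zeta_u(t_u))\le l\le c(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
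By Lemma \ref{compact} with $\lambda_n=\lambda$, there is a ground state whenever $c(\lambda)<c_\infty$. Together with Lemma \ref{level} this proves $(i)$ and $(ii)$.

Let $\mu<2^\ast-1$. For each $w\in\W$, $I_\lambda(w)$ is continuous and strictly decreasing in $\lambda$, and tends to $\half\norm{w^-}^2+|\set{w>1}|$ as $\lambda\to\infty$. This limit can be made arbitrarily small, since points have zero capacity. By \eqref{I}, the set $\set{\lambda>0:c(\lambda)<c_\infty}$ is therefore an interval $(\lambda_\ast,\infty)$. We have $\lambda_\ast>0$ because \eqref{small} holds for small $\lambda$. A ground state $u$ for some $\lambda<\lambda_\ast$ would give $c(\lambda_\ast)\le I_{\lambda_\ast}(u)<c_\infty$, so there is none.

It remains to treat $\lambda=\lambda_\ast$. Let $u_n$ be ground states for $\lambda_n\searrow\lambda_\ast$. By Lemma \ref{compact} it suffices to rule out $u_n^+\rightharpoonup0$. For $w\in H^1_0(\Omega)$ put $\widehat w=(w-\half)_+$. Applying the Sobolev inequality to $\min(w,\half)$, and convexity to $(w^++\half)^{2^\ast}$, we get
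\[
J_\lambda(w)\ge J_\infty(\widehat w)+\frac S8\,|\set{w>1}|^{2/2^\ast}+\int_{\set{w>1}}\Big[1+\frac\kappa2\,(w^+)^{2^\ast-1}-\frac\lambda\mu\,(w^+)^\mu\Big]dx.
\]
For bounded $\lambda$ the integrand is at least $-C\chi_{\set{w^+>s_0}}$, with $s_0>0$. Hence $J_\lambda(w)\ge J_\infty(\widehat w)$ whenever $|\set{w^+>s_0}|$ is small enough.

Choose $T$ with $T^2\inf_n\norm{u_n^+}^2>Nc_\infty$. If $u_n^+\rightharpoonup0$, then for large $n$ the last inequality holds for every $w$ on the part of $\gamma_{u_n}$ between $0$ and $\zeta_{u_n}(T)$. Along this part $\widehat w$ crosses the sphere in \eqref{sphere}. So $c(\lambda_n)=J_{\lambda_n}(u_n)\ge c_\infty$, a contradiction.
\end{proof}

\section{Optimality}

This last section is devoted to Theorem \ref{T4}. We first obtain an energy inequality in $\R^7$, then transplant it to $\R^N$, and choose $g$ at the end. Building a calibration from a field of extremals is a classical device; see \cite{ABD} for the formalism.

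De Silva and Jerison \cite{DJ} found a nonnegative $1$-homogeneous global minimizer $U_0$ in $\R^7$ whose free boundary is singular at $0$ and analytic elsewhere. By \cite[Theorem 1.1]{DJS}, there are global minimizers $0\le\underline U\le U_0\le\overline U$, with analytic free boundaries at distance $1$ from the origin, such that the graphs of $U_0$ and of the dilates $t^{-1}\underline U(tx)$, $t^{-1}\overline U(tx)$, $t>0$, foliate $\R^7\times[0,\infty)$. The graphs are taken over the closures of the positivity sets, and the dilates converge to $U_0$ as $t\to\infty$. For $(x,s)\ne0$ put
\[
X_0(x,s)=\nabla U(x),\quad\text{where the graph of $U$ is the leaf through }(x,s).
\]
Fix a $1$-homogeneous function $\xi_0$, smooth off the origin, that equals $U_0$ on $\overline{\set{U_0>0}}$ and is negative elsewhere.

\begin{lemma}\label{field}
The field $X_0$ is bounded, is locally Lipschitz away from the origin with $|DX_0|\le C/|(x,s)|$, and satisfies
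\begin{gather*}
\divg X_0+X_0\cdot\partial_sX_0=0\ \text{ a.e.},\qquad|X_0(x,0)|^2=2,\\
|X_0(x,s)-\nabla\xi_0(x)|\le C\,|s-\xi_0(x)|/|x|.
\end{gather*}
\end{lemma}

\begin{proof}
Let $U\ne U_0$ be a leaf. The function $\varphi=U-x\cdot\nabla U$, which generates the dilations, has one sign since the leaves are ordered. It is harmonic in $\set{U>0}$ and satisfies $\varphi_\nu=(U_{\nu\nu}/U_\nu)\,\varphi$ on the free boundary. It cannot vanish identically on a component of $\set{U>0}$, since $0$ is not a free boundary point. By the strong maximum principle and Hopf's lemma, it has no zeros in $\overline{\set{U>0}}$. So $X_0$ is smooth off the graph of $U_0$, with
\[
\partial_sX_0=\nabla\varphi/\varphi,\qquad D_xX_0=D^2U-\partial_sX_0\otimes\nabla U.
\]
Taking the trace gives the first identity, and the second is the free boundary condition.

On a fixed annulus, the leaves near $U_0$ converge to it smoothly up to their free boundaries, by the flatness theorem of \cite{AC} and elliptic regularity. So $X_0$ is continuous across the graph of $U_0$. Moreover, the Harnack inequality and the gradient estimate for the Robin problem give $|\nabla\varphi|\le C|\varphi|$ on a smaller annulus, uniformly for these leaves. Thus the $0$-homogeneous field $X_0$ is Lipschitz on the closed unit half-sphere. The last inequality follows, since $X_0=\nabla\xi_0$ on the graph of $U_0$, and the distance from $(x,s)$ to this graph is at most $C|s-\xi_0(x)|$.
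\end{proof}

Next we close up the zero set of the cone. In $B_3\subset\R^7$ let $\xi=\xi_0+\theta(|x|)$, where $\theta\ge0$ is smooth and convex, vanishes exactly on $[0,2]$, and is so large that $\xi>0$ on $\partial B_3$. Extend $\xi$ smoothly to $\overline B_5$, positive in $B_4\setminus B_3$ and negative outside $\overline B_4$, with $\nabla\xi\ne0$ on $\partial B_4$. In $B_3$ the quotient $\xi/|x|$ is nondecreasing along rays, with positive derivative when $|x|>2$. Hence $A_0=\set{\xi>0}$ is connected, $\nabla\xi\ne0$ on $\partial A_0\setminus\set0$, and $|\xi|$ is comparable to $\dist(\cdot,\partial A_0)$.

Let $q$ be a smooth positive function on $\overline B_5$ with
\begin{equation}\label{crit}
\nabla q(0)=0.
\end{equation}
Choose a positive function $a$ on $\overline B_5$, smooth off the origin, such that
\begin{equation}\label{a}
a\,|\nabla\xi|^2=2q,\quad\divg(a\nabla\xi)=0\quad\text{on }\partial A_0\setminus\set0,\qquad a=q-\half\,\xi\,\nabla q\cdot\nabla\xi\quad\text{near }0.
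\end{equation}
This is possible because the first two conditions only prescribe $a$ and its normal derivative on $\partial A_0\setminus\set0$, and the formula near $0$ satisfies them. By \eqref{crit}, $|D^ja|\le C_j|x|^{2-j}$ for $j\ge1$. Put $f=\chi_{A_0}\divg(a\nabla\xi)$ and
\[
\mathcal K(z)=\int_{B_5}\Big[\half\,a\,|\nabla z|^2+q\,\chi_{\set{z>0}}+fz\Big]dx.
\]

\begin{lemma}\label{calib}
For all nonnegative $z\in H^1_0(B_5)$, we have $\mathcal K(z)-\mathcal K(\xi_+)\ge-C\int_{B_5}(z-\xi_+)^2dx$.
\end{lemma}

\begin{proof}
For a field $X(x,s)$ on $B_5\times[0,\infty)$ write $\mathcal LX=\divg(aX)+aX\cdot\partial_sX$. Take a cutoff $\vartheta\in C^\infty_c(B_2)$ equal to $1$ on $B_1$, and let $X_1=\vartheta X_0+(1-\vartheta)\nabla\xi$. By Lemma \ref{field} and $|\nabla a|\le C|x|$,
\begin{align*}
\mathcal LX_1&=\nabla a\cdot X_1+a(1-\vartheta)\Delta\xi+a\,(X_0-\nabla\xi)\cdot\big(\nabla\vartheta-\vartheta(1-\vartheta)\,\partial_sX_0\big)\\
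&=\nabla a\cdot\nabla\xi+a(1-\vartheta)\Delta\xi+O(|s-\xi|).
\end{align*}
The function $\nabla a\cdot\nabla\xi+a(1-\vartheta)\Delta\xi$ is Lipschitz, equals $f$ in $A_0$, and vanishes on $\partial A_0$. So it is $O(|\xi|)$ outside $A_0$, and $\mathcal LX_1=f+O(|s-\xi|)$ everywhere. By \eqref{crit} and \eqref{a}, there is also $\Lambda>0$ such that
\begin{equation}\label{bdry}
\Big|\frac{a\,|X_1(x,0)|^2}{2q}-1\Big|\le\Lambda\,|x|\,|\xi|.
\end{equation}

Let $X=mX_1$, where $m=\exp(\Lambda|x|(\xi-s))$. Then $m$ is bounded, $|m-1|\le C|x||s-\xi|$, and
\[
\mathcal LX=m\,\mathcal LX_1+a\,m(m-1)\,X_1\cdot\partial_sX_1+aX_1\cdot(\nabla m+m\,\partial_sm\,X_1).
\]
Here $|\partial_sX_1|\le C/|x|$, and
\[
\nabla m+m\,\partial_sm\,X_1=\Lambda m|x|\,(\nabla\xi-mX_1)+O(|s-\xi|)=O(|s-\xi|).
\]
Hence $\mathcal LX=f+O(|s-\xi|)$. Now define
\[
\Psi(x,s)=a(x)\int_0^sX(x,t)\,dt,\qquad H(x,s)=q+fs-\half\,a\,|X|^2-\divg_x\Psi.
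\]
Then $\partial_sH=f-\mathcal LX$. From this, \eqref{bdry}, and $|\xi|\le C|x|$, we obtain $\delta>0$ such that
\begin{equation}\label{H}
|\partial_sH|\le C|s-\xi|,\qquad H(x,0)\le C\xi^2\ \text{ in }A_0,\qquad H(x,0)\ge\delta\xi^2\ \text{ outside }A_0.
\end{equation}
Indeed, with $t=\Lambda|x||\xi|$, we have $H(x,0)/q\le1-e^{2t}(1-t)_+\le2t^2$ in $A_0$, and $H(x,0)/q\ge1-e^{-2t}(1+t)\ge1-e^{-t}$ outside $A_0$.

The divergence of $\Psi(x,z(x))$ has integral zero. Therefore
\[
\mathcal K(z)=\int_{\set{z>0}}\Big[\half\,a\,|\nabla z-X(x,z)|^2+H(x,z)\Big]dx.
\]
The chain rule used here is justified by mollifying $X$ in $x$, since $X$ is bounded and $|DX|\le C/|x|\in L^2(B_5)$. For $z=\xi_+$ the first term in the integrand vanishes. So it suffices to check that, for a.e.\ $x$ and all $s\ge0$,
\[
\chi_{\set{s>0}}H(x,s)-\chi_{A_0}H(x,\xi)\ge-C(s-\xi_+)^2.
\]
For $x\in A_0$ this follows from the first estimate in \eqref{H} when $s>0$, and from the first two when $s=0$. For $x\notin A_0$ we have $H(x,s)\ge\delta\xi^2-Cs(s+|\xi|)\ge-C's^2$.
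\end{proof}

We pass to dimension $N=7+k$. If $k\ge1$, consider the M\"obius transformation of $\R^7$
\[
T(x)=\Big(1+\frac k{14}\Big)e_1+\frac{\eps_0x-e_1}{|\eps_0x-e_1|^2},
\]
whose conformal factor is $\tau=\eps_0|\eps_0x-e_1|^{-2}$. Since $T_1(0)=k/14$, we can fix $\eps_0>0$ so small that $T$ is smooth and $T_1>0$ on $\overline B_5$. Let
\[
\Omega=\set{y=(T_1(x)\,\omega,\,T_2(x),\dots,T_7(x)):x\in B_5,\ \omega\in S^k}\subset\R^{k+1}\times\R^6.
\]
In the coordinates $(x,\omega)$,
\begin{equation}\label{coord}
dy=q_0\,dx\,d\omega,\quad|\nabla_yw|^2dy\ge a_0|\nabla_xw|^2dx\,d\omega,\qquad q_0=\tau^7T_1^k,\quad a_0=\tau^5T_1^k,
\end{equation}
with equality if $w$ does not depend on $\omega$. The map $T$ was chosen so that $\nabla q_0(0)=0$: we have $\partial_1\log q_0(0)=14\eps_0-k\eps_0/(k/14)=0$, and the other derivatives vanish by symmetry. If $k=0$, take $\Omega=B_5$ and $a_0=q_0=1$, and omit $\omega$. We regard functions of $x$ as functions on $\Omega$, and from now on $\nabla$ and $\Delta$ refer to $y$. Put $\Omega_r=\set{|x|<r}$ and $A=\set{\xi>0}\subset\Omega$. The set $A$ is connected, and its boundary is singular exactly on $\set{x=0}$, which is a round $k$-sphere or, if $k=0$, a point.

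Let $n_\ast$ vanish in $\overline\Omega_4$, equal $1$ on $\partial\Omega$, and be harmonic in between. It depends only on $x$. Extend $n_\ast|_{\overline\Omega\setminus\Omega_4}$ to a smooth function of $x$ that is constant in $\Omega_3$, and let $Y$ be the gradient of the extension. Put $Q=1+\half|Y|^2$ and $q=q_0Q$. Then \eqref{crit} holds. With $a$ as in \eqref{a}, let
\[
\phi=(a/a_0)^{1/2}\in C^{1,1}(\overline\Omega),\qquad Z=\phi\,\xi_+.
\]
In $A$ we have $f=q_0(\phi\,\Delta Z-Z\Delta\phi)$. Near $x=0$, $f=\nabla_xa\cdot\nabla_x\xi$ in $A_0$, so $|D^jf|\le C_j|x|^{1-j}$ there. Since $f$ vanishes on $\partial A_0$, it follows that
\begin{equation}\label{Z}
\Big|\frac{\Delta Z}Z\Big|\le C,\qquad\Big|\nabla\frac{\Delta Z}Z\Big|\le\frac C{|x|}\qquad\text{in }A.
\end{equation}
Fix concentric balls $D'\Subset D\Subset A$ with center $y_0$. Fix also smooth functions $\eta,\eta_1\ge0$ with $\eta^2+\eta_1^2=1$, such that $\eta$ is supported in $D$ and equals $1$ on $D'$.

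\begin{lemma}\label{ineq}
There is a constant $M>0$ with the following property. Let $h\in C^{1,1}(\overline\Omega)$ be nonnegative and vanish outside $A$. Put $v_\ast=Z+h$ and $u_\ast=1-n_\ast+v_\ast$, and assume that $g$ satisfies $(g_1)$, $(g_2)$, and $g(y,v_\ast)=-\Delta v_\ast$ in $A$. Then for all $u\in H^1_0(\Omega)$, with $\sigma=u^+-v_\ast$,
\[
J(u)-J(u_\ast)\ge\half\norm{\eta\sigma}^2-M|\sigma|_2^2-\int_\Omega\big[G(y,u^+)-G(y,v_\ast)-g(y,v_\ast)\,\sigma\big]dy.
\]
\end{lemma}

\begin{proof}
All constants below are independent of $h$ and $g$. For nonnegative $w\in H^1_0(\Omega)$ and $v\in\set{Z,v_\ast}$ define
\[
\mathcal D_v(w)=\half\norm w^2-\half\norm v^2+\int_\Omega Q\,(\chi_{\set{w>0}}-\chi_A)\,dy+\int_A(w-v)\,\Delta v\,dy.
\]
The functional $\mathcal B(w)=\int_A(\nabla Z\cdot\nabla w+w\,\Delta Z)\,dy$ vanishes on $H^1_0(A)$, and it does not change when $Z$ is replaced by $v_\ast$. Hence
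\begin{equation}\label{D}
\mathcal D_v(w)=\half\norm{w-v}^2+\int_\Omega Q\,(\chi_{\set{w>0}}-\chi_A)\,dy+\mathcal B(w).
\end{equation}

First write $w=\phi z$. Using $\norm w^2=\int_\Omega(\phi^2|\nabla z|^2-\phi\,\Delta\phi\,z^2)\,dy$, \eqref{coord}, and Lemma \ref{calib}, we get
\[
\mathcal D_Z(w)\ge\int_{S^k}\big[\mathcal K(z(\cdot,\omega))-\mathcal K(\xi_+)\big]d\omega-\half\int_\Omega\phi\,\Delta\phi\,(z-\xi_+)^2dy\ge-C|w-Z|_2^2.
\]

Next let $\sigma=w-v_\ast$, $\widetilde w=(w-h)_+$, and $\widetilde h=(h-w)_+\in H^1_0(A)$. Then $\sigma=\widetilde w-Z-\widetilde h$, $\mathcal B(\widetilde w)=\mathcal B(w)$, and
\[
\norm\sigma^2=\norm{\widetilde w-Z}^2+\|\widetilde h\|^2-2\int_A\widetilde h\,\Delta Z\,dy.
\]
Where $\widetilde h>0$ we have $|\sigma|=Z+\widetilde h$. So $|\widetilde w-Z|\le|\sigma|$, and $\widetilde h\,|\Delta Z|\le C\sigma^2$ by \eqref{Z}. Since $\set{\widetilde w>0}\subset\set{w>0}$, \eqref{D} gives
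\[
\mathcal D_{v_\ast}(w)\ge\mathcal D_Z(\widetilde w)-C|\sigma|_2^2\ge-C|\sigma|_2^2.
\]

We apply this inequality to $w'=v_\ast+\eta_1\sigma\ge0$. We have $\norm\sigma^2\ge\norm{\eta_1\sigma}^2+\norm{\eta\sigma}^2-C|\sigma|_2^2$ and $\mathcal B(w')=\mathcal B(w)$. Also $\chi_{\set{w'>0}}-\chi_{\set{w>0}}\le C\sigma^2$, because $v_\ast\ge Z\ge\min_{\overline D}Z>0$ in $D$. Therefore
\begin{equation}\label{D2}
\mathcal D_{v_\ast}(w)\ge\half\norm{\eta\sigma}^2-C|\sigma|_2^2.
\end{equation}

Finally, let $w=u^+$ and $n=\min((1-u)_+,1)$, so that $n=1$ on $\partial\Omega$ and $n=0$ where $w>0$. Integrating $\half|\nabla n|^2\ge Y\cdot\nabla n-\half|Y|^2\chi_{\set{w=0}}$ gives
\[
\half\norm{u^-}^2+|\set{w>0}|\ge C_0+\int_\Omega Q\,\chi_{\set{w>0}}\,dy-\int_\Omega n\divg Y\,dy,
\]
where $C_0=\int_{\partial\Omega}Y\cdot\nu-\half\int_\Omega|Y|^2$. For $u=u_\ast$ equality holds and the last integral is zero. The smooth function $\divg Y$ is supported in $\overline\Omega_4\setminus\Omega_3$, so it vanishes to infinite order on $\partial\Omega_4$ and $|\divg Y|\le CZ^2$. Hence $n\,|\divg Y|\le C\sigma^2$. Combining this with \eqref{D2} and the definition of $\mathcal D_{v_\ast}$ proves the lemma.
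\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We choose in turn a potential $W$, the function $h$, and the nonlinearity $g$.

Let $W=b^2|y-y_0|^2-Nb-1$ in $D$, and extend $W$ continuously by a constant outside $D$. By comparison with the harmonic oscillator, the first two Dirichlet eigenvalues of $-\Delta+W$ in $D$ satisfy $\lambda_1\to-1$ as $b\to\infty$ and $\lambda_2\ge2b-1$. Fix $b$ so large that $\lambda_1<0$, $\lambda_2>2M+1$, and $W\ge2M+1$ outside $D'$. Let $e>0$ be the first eigenfunction, and put $\ell(\sigma)=\int_De\,\eta\sigma\,dy$. Writing $\sigma^2=(\eta\sigma)^2+(\eta_1\sigma)^2$, we find $\delta,C_1>0$ such that
\begin{equation}\label{gap}
\half\norm{\eta\sigma}^2+\half\int_\Omega(W-2M)\,\sigma^2dy\ge2\delta\norm{\eta\sigma}^2-C_1\ell(\sigma)^2+\half|\sigma|_2^2.
\end{equation}

Next we find $h$ such that $(\Delta-W)(Z+h)\ge0$ in $A$. For small $d>0$, $|\nabla Z|$ is bounded away from zero in $\set{0<Z<d}$. This holds near $x=0$ as well, because $x\cdot\nabla_xU_0=U_0$. Since
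\[
\Delta(Z+LZ^3)=(1+3LZ^2)\,\Delta Z+6LZ\,|\nabla Z|^2,
\]
\eqref{Z} shows that $(\Delta-W)(Z+LZ^3)\ge0$ in $\set{0<Z<d}$ if $d$ is small and $L$ is large.

Take a smooth domain $A'\Subset A$ containing the compact set $A''=\set{Z\ge d}\cup\overline D$. The first Dirichlet eigenvalue $\lambda'$ of $-\Delta+W$ in $A'$ is negative. Let $e'>0$ be its eigenfunction, extended by zero. Choose $\eps_1>0$ so small that $e'>2\eps_1$ and $|\lambda'|e'+\eps_1W>0$ on $A''$. Let $\Theta$ be a smooth convex function that vanishes near $0$ and equals $t-\eps_1$ for $t\ge2\eps_1$. Then
\[
(\Delta-W)\,\Theta(e')=W\big(e'\,\Theta'(e')-\Theta(e')\big)+|\lambda'|\,e'\,\Theta'(e')+\Theta''(e')\,|\nabla e'|^2.
\]
This equals $|\lambda'|e'+\eps_1W>0$ on $A''$, and it is nonnegative elsewhere because $W>0$ there. So $h=LZ^3+L'\,\Theta(e')$ has the required property for large $L'$.

Put $v_\ast=Z+h$ and $V=\Delta v_\ast/v_\ast\ge W$ in $A$. By \eqref{Z}, $V$ is bounded and $|\nabla V|\le C/|x|$. For $2<p<2^\ast$ define
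\[
g(y,s)=W_-\,v_\ast^{2-p}\,s^{p-1}-W_+\,s-(V-W)\min(s,v_\ast),
\]
where the first and last terms are zero outside $A$. Since $v_\ast\le C|x|$ and $W_-$ is supported in $D'$, the function $g$ is locally Lipschitz. It satisfies $(g_1)$--$(g_3)$, and $g(y,v_\ast)=-\Delta v_\ast$ in $A$. In particular, $u_\ast\in\M$.

Fix $p_0\in(2,2^\ast)$. Given $\eps>0$, we have $(p-1)t^{p-2}\le1+\eps+\eps|t-1|^{p_0-2}$ for all $t\ge0$, provided that $p$ is close to $2$. The last term of $g$ is nonincreasing in $s$. So Taylor's formula and the Sobolev inequality give
\[
\int_\Omega\big[G(y,u^+)-G(y,v_\ast)-g(y,v_\ast)\,\sigma\big]dy\le-\half\int_\Omega W\sigma^2dy+C_2\,\eps\big(\norm{\eta\sigma}^2+\norm{\eta\sigma}^{p_0}\big),
\]
with $C_2$ independent of $p$. Choose $R>\norm{\eta v_\ast}$ with $\delta R^2\ge C_1\ell(v_\ast)^2$, then $\eps$ with $C_2\,\eps\,(1+R^{p_0-2})\le\delta$, and then $p$. By Lemma \ref{ineq} and \eqref{gap},
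\begin{equation}\label{final}
J(u)-J(u_\ast)\ge\delta\norm{\eta\sigma}^2-C_1\ell(\sigma)^2+\half|\sigma|_2^2\qquad\text{if }\norm{\eta\sigma}\le R.
\end{equation}

Now let $u\in\M$. Since $g\le0$ outside $D'$, we have $\ell(u^+)>0$. Put $\sigma_t=tu^+-v_\ast$, and let $t>0$ be the first value at which either $\ell(\sigma_t)=0$ or $\norm{\eta\sigma_t}=R$. At this value $|\ell(\sigma_t)|\le\ell(v_\ast)$, so in both cases \eqref{final} gives
\[
J(u)\ge J(\zeta_u(t))\ge J(u_\ast)+\half|tu^+-v_\ast|_2^2.
\]
Thus $u_\ast$ is a ground state, and for every ground state $u$ the function $u^+$ is a positive multiple of $v_\ast$. Hence $\set{u>1}=A$ and $\Sigma(u)=\set{x=0}$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AAC} N. Aguilera, H. W. Alt, and L. A. Caffarelli, An optimization problem with volume constraint, \emph{SIAM J. Control Optim.} 24 (1986), 191--198.

\bibitem{ABD} G. Alberti, G. Bouchitt\'e, and G. Dal Maso, The calibration method for the Mumford--Shah functional and free-discontinuity problems, \emph{Calc. Var. Partial Differential Equations} 16 (2003), 299--333.

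\bibitem{AC} H. W. Alt and L. A. Caffarelli, Existence and regularity for a minimum problem with free boundary, \emph{J. Reine Angew. Math.} 325 (1981), 105--144.

\bibitem{ACF} H. W. Alt, L. A. Caffarelli, and A. Friedman, Variational problems with two phases and their free boundaries, \emph{Trans. Amer. Math. Soc.} 282 (1984), 431--461.

\bibitem{BK} H. Brezis and T. Kato, Remarks on the Schr\"odinger operator with singular complex potentials, \emph{J. Math. Pures Appl.} 58 (1979), 137--151.

\bibitem{BL} H. Brezis and E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, \emph{Proc. Amer. Math. Soc.} 88 (1983), 486--490.

\bibitem{BN} H. Brezis and L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, \emph{Comm. Pure Appl. Math.} 36 (1983), 437--477.

\bibitem{CJK1} L. A. Caffarelli, D. Jerison, and C. E. Kenig, Some new monotonicity theorems with applications to free boundary problems, \emph{Ann. of Math.} 155 (2002), 369--404.

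\bibitem{CJK2} L. A. Caffarelli, D. Jerison, and C. E. Kenig, Global energy minimizers for free boundary problems and full regularity in three dimensions, \emph{Contemp. Math.} 350 (2004), 83--97.

\bibitem{CS} L. A. Caffarelli and S. Salsa, \emph{A geometric approach to free boundary problems}, Amer. Math. Soc., 2005.

\bibitem{DT} G. David and T. Toro, Regularity of almost minimizers with free boundary, \emph{Calc. Var. Partial Differential Equations} 54 (2015), 455--524.

\bibitem{DFS1} D. De Silva, F. Ferrari, and S. Salsa, Two-phase problems with distributed sources: regularity of the free boundary, \emph{Anal. PDE} 7 (2014), 267--310.

\bibitem{DFS2} D. De Silva, F. Ferrari, and S. Salsa, Regularity of higher order in two-phase free boundary problems, \emph{Trans. Amer. Math. Soc.} 371 (2019), 3691--3720.

\bibitem{DJ} D. De Silva and D. Jerison, A singular energy minimizing free boundary, \emph{J. Reine Angew. Math.} 635 (2009), 1--21.

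\bibitem{DJS} D. De Silva, D. Jerison, and H. Shahgholian, Inhomogeneous global minimizers to the one-phase free boundary problem, \emph{Comm. Partial Differential Equations} 47 (2022), 1193--1216.

\bibitem{DK} S. Dipierro and A. Karakhanyan, Stratification of free boundary points for a two-phase variational problem, \emph{Adv. Math.} 328 (2018), 40--81.

\bibitem{FR} X. Fern\'andez-Real, Overview and recent progress on the classical Bernoulli free boundary problem, arXiv:2611.26636.

\bibitem{FS} X. Fern\'andez-Real and J. Serra, The stability conjecture for the Bernoulli problem in dimension four, arXiv:2609.05669.

\bibitem{Gi} M. Giaquinta, \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}, Princeton Univ. Press, 1983.

\bibitem{Ho} H. Hofer, A geometric description of the neighbourhood of a critical point given by the mountain-pass theorem, \emph{J. London Math. Soc.} 31 (1985), 566--570.

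\bibitem{JP} D. Jerison and K. Perera, Higher critical points in an elliptic free boundary problem, \emph{J. Geom. Anal.} 28 (2018), 1258--1294.

\bibitem{JS} D. Jerison and O. Savin, Some remarks on stability of cones for the one-phase free boundary problem, \emph{Geom. Funct. Anal.} 25 (2015), 1240--1257.

\bibitem{KNS} D. Kinderlehrer, L. Nirenberg, and J. Spruck, Regularity in elliptic free boundary problems I, \emph{J. Analyse Math.} 34 (1978), 86--119.

\bibitem{KW} D. Kriventsov and G. S. Weiss, Rectifiability, finite Hausdorff measure, and compactness for non-minimizing Bernoulli free boundaries, \emph{Comm. Pure Appl. Math.} 78 (2025).

\bibitem{LZ} Z. Long and J. Zhou, Global rigidity and the Hessian energy identity for the one-phase Bernoulli problem, arXiv:2611.22799.

\bibitem{OA} OpenAI, The critical dimension for one-phase Bernoulli minimizers, preprint, September 2026, \texttt{github.com/openai/math}.

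\bibitem{Pe} K. Perera, On nonminimizing solutions of elliptic free boundary problems, arXiv:2008.12734.

\bibitem{SW} A. Szulkin and T. Weth, The method of Nehari manifold, in \emph{Handbook of nonconvex analysis and applications}, Int. Press, 2010, 597--632.

\bibitem{We} G. S. Weiss, Partial regularity for a minimum problem with free boundary, \emph{J. Geom. Anal.} 9 (1999), 317--326.

\bibitem{YP} Y. Yang and K. Perera, Existence and nondegeneracy of ground states in critical free boundary problems, arXiv:1405.1108.

\end{thebibliography}

\end{document}
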